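\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\sfe}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hs}[1]{\lVert #1\rVert_{HS}}
\DeclareMathOperator{\comp}{Comp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{The Smallest Singular Value of Log-Concave Random Matrices via Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $N\times n$ random matrix whose law on $\R^{Nn}$ is isotropic and log-concave. Livshyts, Fernandez and Mui bounded the lower tail of its smallest singular value when (1) $A$ is tall; (2) $A$ is square and unconditional; (3) $A$ has independent columns. We deduce all three theorems from a single inequality, which is proved by computing the expected volume of a set of almost null vectors. The proof is short, uses no nets, and removes the additive exponential terms in (2) and (3).
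\end{abstract}

\section{Introduction}

For an $N\times n$ matrix $A$ with $N\ge n$, the smallest singular value
\[
\sigma_n(A)=\min_{x\in\sfe}|Ax|
\]
measures how far $A$ is from having a kernel. When the entries are i.i.d., centered and sub-Gaussian with variance one, Rudelson and Vershynin \cite{RV08,RV09} showed that
\begin{equation}\label{eq:RV}
\bp\left(\sigma_n(A)\le\eps(\sqrt{N}-\sqrt{n-1})\right)\le (C\eps)^{N-n+1}+e^{-cN},
\end{equation}
with constants depending on the sub-Gaussian moment.

One may ask how much of \eqref{eq:RV} survives when the entries are dependent but jointly log-concave. A random vector is \emph{isotropic log-concave} if it has mean zero, identity covariance, and a density with a concave logarithm. We use the same term for a random matrix, regarded as a vector in $\R^{Nn}$. Square matrices with i.i.d.\ isotropic log-concave columns were treated by Adamczak, Gu\'edon, Litvak, Pajor and Tomczak-Jaegermann \cite{AGLPT}, with an additive term $e^{-c\sqrt n}$ that Tikhomirov \cite{T} later removed. Livshyts, Fernandez and Mui \cite{LFM} then obtained estimates of the optimal order for
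\begin{itemize}
\item all isotropic log-concave matrices with $N\ge(1+\lambda)n$;
\item square ones that are \emph{unconditional}, meaning that changing the signs of any set of entries preserves the law;
\item those with independent columns, for any $N\ge n$.
\end{itemize}

We give a common, simpler proof of these three theorems, each in a stronger form. Below, $C\ge1$ is an absolute constant. We begin with the tall case.

\begin{thm}\label{thm:tall}
Let $A\in\R^{N\times n}$ be isotropic and log-concave, with $N\ge n$. For every $\eps>0$,
\begin{equation}\label{eq:tall}
\bp\left(\sigma_n(A)\le\eps\sqrt N\right)\le C^N\eps^{N-n+1}.
\end{equation}
In particular, if $\lambda>0$ and $N\ge(1+\lambda)n$, then $\bp(\sigma_n(A)\le c_\lambda\sqrt N)\le e^{-N}$, where $c_\lambda=(eC)^{-1-1/\lambda}$.
\end{thm}

The second theorem concerns square matrices and assumes no independence.

\begin{thm}\label{thm:uncond}
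Let $A\in\R^{n\times n}$ be isotropic, log-concave and unconditional. For every $\eps>0$,
\[
\bp\left(\sigma_n(A)\le\frac{\eps}{\sqrt n}\right)\le C\eps .
\]
\end{thm}

The third covers all aspect ratios.

\begin{thm}\label{thm:indep}
Let $A\in\R^{N\times n}$, $N\ge n$, be isotropic and log-concave, with independent columns. For every $\eps>0$,
\[
\bp\left(\sigma_n(A)\le\eps(\sqrt{N+1}-\sqrt n)\right)\le(C\eps)^{N-n+1}.
\]
\end{thm}

These contain Theorems 1.1--1.3 of \cite{LFM}, where the tall case is stated at the single level $c_\lambda\sqrt N$ and the other two bounds carry an extra term $e^{-cN}$. For $N=n$, Theorem \ref{thm:indep} is due to Tikhomirov \cite{T}, who also avoids nets, by a different method based on correlations between the lengths of the columns of the inverse matrix.

We use the same two deep inputs as \cite{LFM}: the slicing theorem of Klartag and Lehec \cite{KL} and the inequality of Paouris \cite{P}. The first cannot be avoided, since for $n=1$ the estimate \eqref{eq:tall} is equivalent to it (see \cite{B}). Beyond these we quote only textbook facts on log-concave densities, and no result on random matrices.

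The idea is that one unit vector $x$ with $|Ax|$ small forces $|Ay|$ to be small on half of a ball around $x$. By Fubini's theorem, the expected volume of the set of such $y$ is controlled by an estimate for one fixed $y$. We let the radius of the ball depend on $\hs{A}$, so the event that $A$ has large norm need not be discarded, and no additive term arises. The outcome is Theorem \ref{thm:comp}. Applied to $A$, to $A^\top$, and to projected blocks of columns, it gives all three results. It replaces the two rounding nets of \cite{LFM}, the padding of $A$ by independent copies, and the dyadic summation over the size of the norm. The order statistics used there in the unconditional case give way to the Cauchy--Schwarz inequality.

Several ideas are borrowed. Treating compressible vectors separately and reducing the rest to distances, for single columns or for blocks of $N-n+1$ columns, is the method of Rudelson and Vershynin \cite{RV08,RV09}. Decoupling a small ball event from the norm also appears in \cite{RV09,L21}, where it rests on independence. Averaging over a neighborhood of $x$ in place of a net is akin to the PAC-Bayesian arguments of Oliveira \cite{O} and Mourtada \cite{M} for independent rows. The fact that a centered perturbation of $x$ costs only the Hilbert--Schmidt norm underlies the random rounding of \cite{KlLi,L21}. The use of the diagonal conditional covariance in the unconditional case comes from \cite{LFM}.

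Section 2 lists the facts we quote. Section 3 contains the main inequality and the tall case. Sections 4 and 5 treat unconditional matrices and independent columns.

\section{Preliminaries}

We write $|\cdot|$ and $\|\cdot\|_1$ for the Euclidean and $\ell_1$ norms, $B_2^n$ and $B_1^n$ for their unit balls, and $\hs{A}$ for the Euclidean norm of $A$ in $\R^{Nn}$. The volume $\omega_n$ of $B_2^n$ satisfies $(2/\sqrt n)^n\le\omega_n\le(2\pi e/n)^{n/2}$. The absolute constant $C$ may vary between occurrences, while $L,C_0,C_1\ge1$ are fixed absolute constants. For $J\subset\{1,\dots,n\}$, let $x_J$ be the restriction of $x$ to $J$, let $A_J$ consist of the columns indexed by $J$, and let $H_{J^c}$ be the span of the other columns.

As is common in compressed sensing, we measure compressibility by the $\ell_1$ norm:
\[
\comp(\delta):=\{x\in\sfe:\ \|x\|_1\le\delta\sqrt n\}.
\]
Note that $\comp(1)=\sfe$.

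Our first tool is the slicing theorem \cite{KL}, in its form for densities. See \cite{B} for this formulation and a second proof, and \cite{KL2,KM} for recent short proofs.

\begin{thm}[Klartag, Lehec]\label{thm:slicing}
The density of an isotropic log-concave vector in $\R^k$ is at most $L^k$.
\end{thm}

The second is the inequality of \cite{P} in its moment form; see \cite[Section 1]{ALLOPT}.

\begin{thm}[Paouris]\label{thm:paouris}
If $Z$ is an isotropic log-concave vector in $\R^k$ and $p\ge1$, then $(\E|Z|^p)^{1/p}\le C(\sqrt k+p)$.
\end{thm}

The Pr\'ekopa--Leindler inequality (see \cite{BGVV}) says that if $F,G,H$ are non-negative integrable functions on $\R^m$ with $H(\frac{y+y'}2)\ge\sqrt{F(y)G(y')}$ for all $y,y'$, then $\int H\ge(\int F\int G)^{1/2}$. It implies that marginals of log-concave densities are log-concave. Hence, if $Z$ is isotropic and log-concave, then so is $TZ$ for every linear map $T$ with $TT^\top=I$.

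Finally, a centered log-concave random variable $\xi$ with variance $s^2$ and density $g$ satisfies
\begin{equation}\label{eq:1d}
\bp(\xi>0)\ge\frac1e,\qquad \frac1{8s}\le g(0)\le\sup g\le\frac1s ;
\end{equation}
see \cite[Section 5]{LV}. The density $g$ is continuous at $0$, which is an interior point of its support.

\section{The main inequality and the tall case}

All three theorems rest on the following estimate.

\begin{thm}\label{thm:comp}
Let $A\in\R^{N\times n}$ be isotropic and log-concave, with $N\ge n$. If $0<\eps\le\delta\le1$, then
\[
\bp\left(\exists\,x\in\comp(\delta):\ |Ax|\le\eps\sqrt N\right)\le C_0^N\,\delta^n\,\eps^{N-n+1}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:tall}]
Taking $\delta=1$ gives \eqref{eq:tall} with $C=C_0$, the range $\eps>1$ being trivial. If $N\ge(1+\lambda)n$, then $N-n+1\ge\lambda N/(1+\lambda)$, so $c_\lambda^{N-n+1}\le(eC_0)^{-N}$.
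\end{proof}

To prove Theorem \ref{thm:comp}, we first show that the slicing bound for a marginal persists when the measure is weighted by a power of the norm.

\begin{prop}\label{prop:weight}
Let $Z=(X,Y)$ be an isotropic log-concave vector in $\R^k\times\R^m$, where $k\ge1$ and $m\ge0$. For every $p>0$ and every Borel set $S\subset\R^k$,
\[
\E\left[|Z|^p\,\one_{\{X\in S\}}\right]\le e^2\,2^p(4L)^k\vol(S)\,\E|Z|^p .
\]
\end{prop}

\begin{proof}
Write $a_+=\max(a,0)$. The average of $\langle z,\theta\rangle_+^p$ over unit vectors $\theta$ is a fixed positive multiple of $|z|^p$. It is therefore enough to prove the inequality with $|Z|$ replaced on both sides by $\ell(Z)_+$, where $\ell=\langle\cdot,\theta\rangle$. Let $f$ be the density of $Z$, and for $q\ge0$ put
\[
h_q(x)=\int_{\{y:\ \ell(x,y)>0\}}\ell(x,y)^qf(x,y)\,dy .
\]
(If $m=0$, the integral is an evaluation.) Whenever $\ell(z)>0$ and $\ell(z')>0$,
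\[
\ell\Big(\frac{z+z'}2\Big)^{p/2}f\Big(\frac{z+z'}2\Big)\ge2^{-p/2}\sqrt{\ell(z)^pf(z)\cdot f(z')} .
\]
Apply the Pr\'ekopa--Leindler inequality in the variable $y$. For almost all $x,x'\in\R^k$ it gives
\[
h_{p/2}\Big(\frac{x+x'}2\Big)\ge2^{-p/2}\sqrt{h_p(x)h_0(x')}\ge2^{-p/2}L^{-k/2}\sqrt{h_p(x)}\;h_0(x').
\]
In the last step we used that $h_0$ is at most the density of $X$, hence at most $L^k$ by Theorem \ref{thm:slicing}. Now integrate over $x'$. The left side becomes $2^k\,\E\,\ell(Z)_+^{p/2}$, while $\int h_0=\bp(\ell(Z)>0)\ge1/e$ by \eqref{eq:1d}. After squaring, we get for almost all $x$
\[
h_p(x)\le e^2\,2^p(4L)^k\big(\E\,\ell(Z)_+^{p/2}\big)^2\le e^2\,2^p(4L)^k\,\E\,\ell(Z)_+^p .
\]
Integrating over $x\in S$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $\mathcal E$ be the event in question, and put $K=\max(1,\hs{A}/\sqrt{Nn})$.

\emph{One fixed vector.} We claim that for all $u\in\sfe$ and $t>0$,
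\begin{equation}\label{eq:point}
\E\left[K^n\,\one_{\{|Au|\le t\sqrt N\}}\right]\le(C_1t)^N .
\end{equation}
Multiplying $A$ on the right by an orthogonal matrix preserves the hypotheses and $K$, so we may assume that $Au$ is the first column. Since $n\le\sqrt{Nn}$, Theorem \ref{thm:paouris} gives $\E\hs{A}^n\le(C\sqrt{Nn})^n$. Bound $K^n$ by $1+(\hs{A}/\sqrt{Nn})^n$. Apply Theorem \ref{thm:slicing} to the first term, and Proposition \ref{prop:weight} with $Z=A$, $X=Au$, $p=n$ to the second. The left side of \eqref{eq:point} is then at most
\[
\left(L^N+e^2(2C)^n(4L)^N\right)(t\sqrt N)^N\omega_N\le(C_1t)^N .
\]

\emph{From one vector to a set of positive volume.} Suppose that $\mathcal E$ occurs, and take $x\in\comp(\delta)$ with $|Ax|\le\eps\sqrt N$. Let $r=\eps/(2K)$. The mean of $|Ay|^2$ over the ball $x+rB_2^n$ is
\[
|Ax|^2+\frac{r^2}{n+2}\hs{A}^2\le2\eps^2N .
\]
By Markov's inequality, $|Ay|\le2\eps\sqrt N$ on at least half of this ball. Every point $y$ of the ball has $|y|\ge1/2$ and $\|y\|_1\le(\delta+\eps/2)\sqrt n\le\frac32\delta\sqrt n$. So the ball lies in the deterministic set
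\[
\Omega=\left\{y\in\R^n:\ 1-\tfrac\eps2\le|y|\le1+\tfrac\eps2,\ \ \|y\|_1\le3\delta\sqrt n\,|y|\right\}.
\]
Half of the ball has volume $\frac12(\eps/2)^nK^{-n}\omega_n$, and therefore
\[
\frac12\Big(\frac\eps2\Big)^n\omega_n\,\one_{\mathcal E}\le\int_\Omega K^n\,\one_{\{|Ay|\le2\eps\sqrt N\}}\,dy .
\]
Take expectations, and apply \eqref{eq:point} with $u=y/|y|$ and $t=4\eps$:
\begin{equation}\label{eq:fubini}
\frac12\Big(\frac\eps2\Big)^n\omega_n\,\bp(\mathcal E)\le(4C_1\eps)^N\vol(\Omega).
\end{equation}

\emph{The volume of $\Omega$.} The set $\Omega$ is the intersection of a shell and a cone. The part of the cone inside $B_2^n$ is contained in $3\delta\sqrt nB_1^n$, whose volume is $(6\delta\sqrt n)^n/n!\le(3e\delta)^n\omega_n$. By homogeneity and the binomial formula,
\[
\vol(\Omega)\le\left[\Big(1+\frac\eps2\Big)^n-\Big(1-\frac\eps2\Big)^n\right](3e\delta)^n\omega_n\le\frac\eps2\,(6e\delta)^n\omega_n .
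\]
Substituting into \eqref{eq:fubini} gives $\bp(\mathcal E)\le(4C_1)^N(12e\delta)^n\eps^{N-n+1}$, so $C_0=48eC_1$ works.
\end{proof}

From now on we fix $\delta=C_0^{-2}$. If $n\le N\le2n$, then $C_0^N\delta^n\le1$, and Theorem \ref{thm:comp} yields
\begin{equation}\label{eq:comp}
\bp\left(\exists\,x\in\comp(\delta):\ |Ax|\le\eps\sqrt N\right)\le(\eps/\delta)^{N-n+1}\qquad\text{for all }\eps>0,
\end{equation}
the range $\eps>\delta$ being trivial.

\section{The square unconditional case}

We first prove a version of the reduction to distances from \cite{RV08,RV09}. One fixed partition of the columns suffices. Only $d=1$ is needed in this section; general $d$ is used in the next.

\begin{lem}\label{lem:dist}
Let $A\in\R^{N\times n}$ be isotropic and log-concave, with $n\le N<2n$, and let $d=N-n+1$. Partition $\{1,\dots,n\}$ into $\lceil n/d\rceil$ non-empty blocks of size at most $d$. For each block $J$ put
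\[
D_J=\min\{\dist(A_Jz,H_{J^c}):\ z\in\R^J,\ |z|=1\}.
\]
Then for every $\eps>0$,
\[
\bp\left(\sigma_n(A)\le\frac{\eps d}{\sqrt n}\right)\le\Big(\frac\eps\delta\Big)^d+\frac8{\delta^2}\max_J\,\bp\left(D_J\le\frac{4\eps\sqrt d}\delta\right).
\]
\end{lem}

\begin{proof}
Since $d\le n$, there are at most $2n/d$ blocks, and $\eps d/\sqrt n\le\eps\sqrt N$. By \eqref{eq:comp}, the first term accounts for the vectors in $\comp(\delta)$.

Let $M$ be the number of blocks with $D_J\le4\eps\sqrt d/\delta$. Suppose that $|Ax|\le\eps d/\sqrt n$ for some unit vector $x\notin\comp(\delta)$. Every block satisfies $|x_J|D_J\le\dist(Ax,H_{J^c})\le|Ax|$. So each block not counted by $M$ has $|x_J|\le\frac\delta4\sqrt{d/n}$. By Cauchy--Schwarz, the remaining blocks contribute at most $\sqrt M$ to $\sum_J|x_J|$. Hence
\[
\delta\sqrt{\frac nd}\le\frac{\|x\|_1}{\sqrt d}\le\sum_J|x_J|\le\sqrt M+\frac\delta2\sqrt{\frac nd},
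\]
and $M\ge\delta^2n/(4d)$. By Markov's inequality, the probability of this is at most the second term.
\end{proof}

It remains to estimate the distance from one column to the span of the others.

\begin{prop}\label{prop:dist}
Let $A\in\R^{n\times n}$ be isotropic, log-concave and unconditional. Let $X$ be one of its columns and $H$ the span of the others. Then $\bp(\dist(X,H)\le t)\le17t/\delta^2$ for all $t>0$.
\end{prop}

\begin{proof}
Let $B$ be the matrix of the other columns. As $A$ has a density, $H$ is almost surely a hyperplane. Choose a unit normal $\eta$ to $H$ as a measurable function of $B$. Then
\[
\dist(X,H)=|\langle X,\eta\rangle|=|A^\top\eta| .
\]
Thus \eqref{eq:comp}, applied to $A^\top$, gives
\begin{equation}\label{eq:normal}
\bp\big(\dist(X,H)\le t,\ \eta\in\comp(\delta)\big)\le t/\delta .
\end{equation}

Given $B$, the vector $X$ almost surely has an unconditional log-concave density. Its coordinates are therefore conditionally centered and uncorrelated. Let $s_i^2>0$ be the conditional variance of $X_i$. We apply the lower bound for $g(0)$ in \eqref{eq:1d} to the conditional law of $X_i$, then Fatou's lemma, and then the upper bound in \eqref{eq:1d} to $X_i$ itself:
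\[
\E\frac1{8s_i}\le\E\lim_{\tau\to0^+}\frac{\bp(|X_i|\le\tau\mid B)}{2\tau}\le\liminf_{\tau\to0^+}\frac{\bp(|X_i|\le\tau)}{2\tau}\le1 .
\]
Given $B$, the variable $\langle X,\eta\rangle$ is centered and log-concave, with variance $s^2=\sum_i\eta_i^2s_i^2$. So $\bp(\dist(X,H)\le t\mid B)\le2t/s$ by \eqref{eq:1d}. Two applications of Cauchy--Schwarz give
\[
\|\eta\|_1^2\le\Big(\sum_i\eta_i^2s_i\Big)\Big(\sum_i\frac1{s_i}\Big)\le s\sum_i\frac1{s_i}.
\]
Since $\|\eta\|_1^2>\delta^2n$ when $\eta\notin\comp(\delta)$, we obtain
\[
\bp\big(\dist(X,H)\le t,\ \eta\notin\comp(\delta)\big)\le\frac{2t}{\delta^2n}\sum_{i=1}^n\E\frac1{s_i}\le\frac{16t}{\delta^2}.
\]
Adding \eqref{eq:normal} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
Apply Lemma \ref{lem:dist} with $N=n$. The blocks are single columns, so Proposition \ref{prop:dist} gives
\[
\bp\left(\sigma_n(A)\le\frac\eps{\sqrt n}\right)\le\frac\eps\delta+\frac8{\delta^2}\cdot\frac{17}{\delta^2}\cdot\frac{4\eps}\delta=C\eps .\qedhere
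\]
\end{proof}

\begin{rem}
Unconditionality served only to make the entries of each column centered and uncorrelated given the other columns. Our argument does not settle the question, raised in \cite{LFM}, of whether such a bound holds for every isotropic log-concave square matrix.
\end{rem}

\section{Independent columns and arbitrary aspect ratio}

We now prove Theorem \ref{thm:indep}. Put $d=N-n+1$, and note that
\[
\sqrt{N+1}-\sqrt n\le\min\left(\sqrt N,\ d/\sqrt n\right).
\]

\subsection{The range $N\ge2n$}

Here $N\le2d$, so \eqref{eq:tall} already gives $\bp(\sigma_n(A)\le\eps\sqrt N)\le(C_0^2\eps)^d$.

\subsection{The range $n\le N<2n$}

Fix a block $J$ as in Lemma \ref{lem:dist}, of size $k\le d$, and condition on the columns outside $J$. Almost surely $H_{J^c}^\perp$ has dimension
\[
N'=N-(n-k)=k+d-1 .
\]
Let the columns of the $N\times N'$ matrix $U$ form an orthonormal basis of this subspace. By independence, the conditioning does not change the law of $A_J$. Hence $W=U^\top A_J$ is an isotropic log-concave $N'\times k$ matrix, and $D_J=\sigma_k(W)$. We have $N'-k+1=d$ and $d\le N'\le2d$. Applying \eqref{eq:tall} to $W$ and removing the conditioning, we get
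\[
\bp\big(D_J\le t\sqrt d\big)\le C_0^{N'}t^d\le(C_0^2t)^d\qquad\text{for all }t>0 .
\]
Lemma \ref{lem:dist} now yields
\[
\bp\left(\sigma_n(A)\le\frac{\eps d}{\sqrt n}\right)\le\Big(\frac\eps\delta\Big)^d+\frac8{\delta^2}\Big(\frac{4C_0^2\eps}\delta\Big)^d\le(C\eps)^d .
\]
This proves Theorem \ref{thm:indep}. \qed

\begin{thebibliography}{99}

\bibitem{AGLPT} R. Adamczak, O. Gu\'edon, A. E. Litvak, A. Pajor, N. Tomczak-Jaegermann, \emph{Condition number of a square matrix with i.i.d.\ columns drawn from a convex body}, Proc. Amer. Math. Soc. 140 (2012), 987--998.

\bibitem{ALLOPT} R. Adamczak, R. Lata{\l}a, A. E. Litvak, K. Oleszkiewicz, A. Pajor, N. Tomczak-Jaegermann, \emph{A short proof of Paouris' inequality}, Canad. Math. Bull. 57 (2014), 3--8; arXiv:1205.2515.

\bibitem{B} P. Bizeul, \emph{The slicing conjecture via small ball estimates}, arXiv:2501.06854.

\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou, \emph{Geometry of Isotropic Convex Bodies}, Amer. Math. Soc., 2014.

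\bibitem{KM} C. Kipp, E. Milman, \emph{A simple proof of the Slicing Theorem via Gaussian transport}, arXiv:2611.41211.

\bibitem{KL} B. Klartag, J. Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. 35 (2025); arXiv:2412.15044.

\bibitem{KL2} B. Klartag, J. Lehec, \emph{A note on slicing}, arXiv:2611.32328.

\bibitem{KlLi} B. Klartag, G. V. Livshyts, \emph{The lower bound for Koldobsky's slicing inequality via random rounding}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2266, Springer, 2020.

\bibitem{L21} G. V. Livshyts, \emph{The smallest singular value of heavy-tailed not necessarily i.i.d.\ random matrices via random rounding}, J. Anal. Math. 145 (2021), 257--306.

\bibitem{LFM} G. V. Livshyts, M. Fernandez V, S. Mui, \emph{On the smallest singular value of log-concave random matrices}, arXiv:2508.17745.

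\bibitem{LV} L. Lov\'asz, S. Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms 30 (2007), 307--358.

\bibitem{M} J. Mourtada, \emph{Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices}, Ann. Statist. 50 (2022), 2157--2178; arXiv:1912.10754.

\bibitem{O} R. I. Oliveira, \emph{The lower tail of random quadratic forms with applications to ordinary least squares}, Probab. Theory Related Fields 166 (2016), 1175--1194.

\bibitem{P} G. Paouris, \emph{Concentration of mass on convex bodies}, Geom. Funct. Anal. 16 (2006), 1021--1049.

\bibitem{RV08} M. Rudelson, R. Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. 218 (2008), 600--633.

\bibitem{RV09} M. Rudelson, R. Vershynin, \emph{Smallest singular value of a random rectangular matrix}, Comm. Pure Appl. Math. 62 (2009), 1707--1739.

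\bibitem{T} K. Tikhomirov, \emph{Invertibility via distance for non-centered random matrices with continuous distributions}, Random Structures Algorithms 57 (2020), 526--562; arXiv:1707.09656.

\end{thebibliography}

\end{document}
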